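\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Bl}{Bl}
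\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}

\title{Fano blow-ups of cubic fourfolds along surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all smooth surfaces in smooth cubic fourfolds whose blow-ups are Fano. The connected ones form eighteen irreducible families. They are characterized by the absence of trisecant lines in the cubic, except that Enriques surfaces of degree ten lying on a quadric must be excluded. One of the families leads to Fano fourfolds of Picard rank one, index one and degree $43$ with $h^{3,1}=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Fano blow-up} of a smooth projective variety $X$ is a blow-up along a smooth subvariety whose anticanonical divisor is ample. In dimension three, blow-ups along centres of codimension two account for most of the list of Mori--Mukai \cite{MM}. Blanc--Lamy \cite{BL12,BL15} went on to characterize the curves in $\P^3$ and in cubic threefolds with weak Fano blow-up. The corresponding step in the classification of Fano fourfolds is to find the surfaces with Fano blow-up in a given fourfold.

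For cubic fourfolds many examples are known. The blow-up along a Veronese surface is K\"uchle's fourfold (c7) \cite{Kuc,Kuz}, the blow-up along a sextic elliptic scroll is studied in \cite{AHTV}, and Bernardara--Fatighenti--Manivel--Tanturri \cite{BFMT} found a series of others as zero loci of homogeneous bundles. Secci \cite{Sec} treats successive blow-ups along planes. Brooke--Marquand \cite{BM} recently added the blow-up along an Enriques surface of degree $10$. They also proved that Veronese and Enriques surfaces are the only centres for which the resulting fourfold is the blow-up of a second, non-isomorphic cubic along a smooth surface. For $\P^4$, Wehrheim \cite{Weh} describes the Sarkisov links centred at surfaces of degree at most $8$.

Here we solve the problem for all smooth cubic fourfolds. Nothing is assumed about the degree of the centre, the generality of the cubic, or the second contraction of the blow-up.

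\subsection{Classification of the centres}

Let $X\subset\P^5$ be a smooth cubic fourfold and $S\subset X$ a smooth surface. We call a line $\ell$ a \emph{trisecant} if it is contained in $X$ and one of the following holds.
\begin{itemize}
\item $\ell\not\subset S$, and the scheme $\ell\cap S$ has length at least $3$.
\item $\ell\subset S$, and $N_{S/X}|_\ell$ has a line bundle summand of degree at least $3$.
\end{itemize}
We write $H$ for the hyperplane class, and $d$, $\pi$, $\chi$, $K$ for the degree, the sectional genus, the holomorphic Euler characteristic and the canonical class of $S$. The lattice spanned by $H^2$ and $[S]$ has discriminant $\delta:=3S^2-d^2$.

\begin{thm}\label{main}
Let $S$ be a smooth connected surface in a smooth cubic fourfold $X$. Then $Y:=\Bl_SX$ is Fano if and only if there is no trisecant and $S$ is not an Enriques surface of degree $10$ contained in a quadric. In this case $S$ is one of the surfaces in Table~\ref{table}.

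For each row of the table, the pairs $(X,S)$ with $Y$ Fano form a non-empty irreducible family. In particular, these fourfolds $Y$ fall into exactly eighteen deformation families.
\end{thm}

\begin{table}[ht]
\caption{The centres of Fano blow-ups}\label{table}
\begin{tabular}{r|l|rrrrr|c}
No. & $S$ & $d$ & $\pi$ & $\chi$ & $K^2$ & $\delta$ & $(-K_Y)^4$\\ \hline
1 & plane & 1&0&1&9&8&192\\
2 & quadric & 2&0&1&8&8&161\\
3 & cubic scroll & 3&0&1&8&12&131\\
4 & quartic scroll & 4&0&1&8&14&101\\
5 & elliptic scroll & 6&1&0&0&18&63\\ \hline
6 & complete intersection $(1,1)$ in $X$ & 3&1&1&3&0&144\\
7 & complete intersection $(1,2)$ in $X$ & 6&4&2&0&0&93\\
8 & degeneracy locus of $\mcO_X^{\oplus2}\to\mcO_X(1)^{\oplus3}$ & 9&7&3&0&0&45\\
9 & complete intersection $(2,2)$ in $X$ & 12&13&7&12&0&27\\ \hline
10 & quartic del Pezzo surface & 4&1&1&4&8&115\\
11 & complete intersection $(2,2,2)$ in $\P^5$ & 8&5&2&0&8&51\\ \hline
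12 & Veronese surface spanning $\P^5$ & 4&0&1&9&20&102\\
13 & quintic del Pezzo surface & 5&1&1&5&14&86\\
14 & conic bundle over $\P^1$ & 6&2&1&2&12&71\\
15 & $\P^2$ blown up at nine points & 7&3&1&0&14&57\\
16 & cubic surface blown up at four points & 8&4&1&$-1$&20&44\\
17 & re-embedded Bordiga surface & 9&5&1&$-1$&30&32\\
18 & Enriques surface lying on no quadric & 10&6&1&0&44&21
\end{tabular}
\end{table}

In Nos.~14--17, the morphism to $\P^1$, to $\P^2$, to the cubic surface and to the Bordiga surface is given by $|K+H|$. Most rows of the table are known examples; the new assertions are the criterion and the completeness of the list.

The exception in the criterion is necessary. A general cubic through a general Reye congruence contains no trisecant, but its blow-up contains $K_Y$-trivial curves lying over conics (Proposition~\ref{prop-Reye}).

Two consequences follow. We denote by $\mcC_\delta$ the Hassett divisor of discriminant $\delta$ \cite{Has}.

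\begin{cor}\label{cor-Hassett}
Every smooth cubic fourfold has Fano blow-ups of Nos.~6--9. If it has any other Fano blow-up along a smooth connected surface, then it lies in $\mcC_\delta$ for some $\delta\in\{8,12,14,18,20,30,44\}$.
\end{cor}

\begin{cor}\label{cor-disconnected}
The blow-up of a smooth cubic fourfold along a disconnected smooth surface is Fano if and only if the surface consists of two disjoint planes.
\end{cor}

\subsection{Application to Fano fourfolds of Picard rank one}

A Fano fourfold is said to be of K3 type if $h^{3,1}=1$. The standard examples of Picard rank one are cubic fourfolds, Gushel--Mukai fourfolds and K\"uchle's fourfolds (c5); see \cite[Section~2]{BFMT}. The second contraction of No.~17 gives another one.

\begin{thm}\label{main-43}
A general fourfold $Y$ of No.~17 is the blow-up of a smooth Fano fourfold $W$ along a surface isomorphic to $\P^2$. The fourfold $W$ has Picard rank one and index one, and
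\[
(-K_W)^4=43,\quad h^0(-K_W)=15,\quad h^{2,1}(W)=0,\quad h^{3,1}(W)=1,\quad h^{2,2}(W)=31.
\]
A general member of $\mcC_{30}$ is birational to such a fourfold $W$.
\end{thm}

We have not found a Fano fourfold with these invariants in the literature. For recent constructions in Picard rank one and index one, see \cite{Fra}.

\subsection{Outline of our classification}

The main difficulty is to obtain a finite list of invariants, since there is no classification of smooth surfaces in $\P^5$ from which to start. We restrict $\mcI_S(1)$ to all lines of $X$. If there is no trisecant and $S$ is not covered by lines, then the spaces of sections form a vector bundle of rank two on the variety of lines $F$. Its third and fourth Chern classes therefore vanish.

The vanishing of Le Barz's multisecant numbers \cite{LB} has been used in the same spirit for surfaces in projective space, for instance by Di~Rocco--Ranestad \cite{DR}. On a cubic fourfold there is an additional equation, obtained by pairing $c_3$ with the Abel--Jacobi image of the primitive part of $[S]$. Together with the Hodge index theorem, the three equations leave eighteen possibilities.

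For each of them, apart from the Enriques surfaces on a quadric, we show that $S$ is cut out by quadrics in $X$ or is $3$-regular. Either property forces $-K_Y$ to be ample when there is no trisecant.

\subsection{Organization of this paper}

Section~\ref{sec-lines} contains the ampleness criteria and the computation on $F$. The resulting equations are solved in Section~\ref{sec-num}, and the surfaces are identified in Section~\ref{sec-geom}. Section~\ref{sec-exist} constructs examples and finishes the proofs of Theorem~\ref{main} and its corollaries. Theorem~\ref{main-43} is proved in Section~\ref{sec-43}.

\begin{NaC}
The base field is $\C$, and characteristic classes are taken in rational cohomology.
\begin{itemize}
\item $X\subset\P^5$ is a smooth cubic fourfold and $S\subset X$ is a smooth surface, connected unless stated otherwise. Its ideal sheaves in $X$ and in $\P^5$ are $\mcI_S$ and $\mcJ_S$, and $N:=N_{S/X}$.
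\item $\P(\mcV):=\Proj\Sym\mcV$. Thus $Y=\Bl_SX=\P(\mcI_S)$. The exceptional divisor is $E$, pull-backs and restrictions of $H$ are again written $H$, and $A:=-K_Y=3H-E$.
\item $HK=2\pi-2-d$ and $K^2$ are intersection numbers on $S$, whereas $S^2=c_2(N)$ is the self-intersection in $X$. We put $\nu:=Hc_1(N)=3d+HK$.
\item ACM stands for arithmetically Cohen--Macaulay. If a hyperplane section of $S$ is ACM, then so is $S$, with the same graded Betti numbers.
\end{itemize}
\end{NaC}

\section{Trisecants and the variety of lines}\label{sec-lines}

\subsection{Two criteria for ampleness}

The normal sequence and Noether's formula give
\begin{equation}\label{eq-S2}
c_1(N)=K+3H,\qquad S^2=6d+3HK+2K^2-12\chi.
\end{equation}
On $Y$ we have
\begin{equation}\label{eq-blowup}
H^4=3,\quad H^3E=0,\quad H^2E^2=-d,\quad HE^3=-\nu,\quad E^4=S^2-(K+3H)^2,
\end{equation}
and therefore
\begin{equation}\label{eq-A}
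A^3H=81-6d+HK,\qquad A^4=243-27d+6HK-K^2+S^2.
\end{equation}

Let $\ell\subset X$ be a line. If $\ell\cap S$ has finite length $r$, then $\mcI_S\otimes\mcO_\ell$ is the direct sum of $\mcO_\ell(-r)$ and a torsion sheaf. If $\ell\subset S$, it equals $N^\vee|_\ell$. Hence
\begin{equation}\label{eq-tri}
\ell\text{ is a trisecant}\iff H^1(\mcI_S(1)\otimes\mcO_\ell)\neq0.
\end{equation}
Equivalently, $\mcI_S(3)\otimes\mcO_\ell$ has a quotient line bundle of degree at most $0$. Such a quotient is the same as a section of $Y\to X$ over $\ell$ on which $A$ has degree at most $0$.

\begin{lem}\label{lem-ample}
\begin{enumerate}
\item If $Y$ is Fano, there is no trisecant.
\item If $\mcI_S(2)$ is globally generated, then $Y$ is Fano.
\item If $\mcJ_S$ is $3$-regular and there is no trisecant, then $Y$ is Fano.
\end{enumerate}
\end{lem}

\begin{proof}
(1) was just observed. In (2), the systems $|H|$ and $|2H-E|$ embed $Y$ in a product of projective spaces, so their sum $A$ is ample.

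For (3) we use the fact that linear syzygies give linear fibres (cf.\ \cite{HKS,Ver}). By regularity, the relations among the global sections of $\mcJ_S(3)$ are generated by linear ones. Dividing by the equation of $X$, we obtain an exact sequence
\[
\mcO_{\P^5}(-1)^{\oplus n}\to V\otimes\mcO_{\P^5}\to\mcI_S(3)\to0,\qquad V:=H^0(\mcI_S(3)).
\]
Thus $Y\subset\P^5\times\P(V)$ is defined by bilinear equations, and the fibres of the anticanonical morphism $Y\to\P(V)$ are linear subspaces of $\P^5$. A line in a fibre would lie over a trisecant. Hence the morphism is finite.
\end{proof}

\subsection{Chern classes on the variety of lines}

Let $F$ be the variety of lines on $X$, which is a smooth fourfold. Let $p\colon\P(\mcU)\to F$ be the universal line and $q\colon\P(\mcU)\to X$ the evaluation, where $\mcU:=p_*q^*\mcO_X(1)$. Put
\[
g:=c_1(\mcU),\quad c:=c_2(\mcU),\quad \sigma_2:=g^2-c,\quad \sigma_3:=g^3-2gc,\quad \Delta:=g^2-4c.
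\]
Then $H^2=gH-c$ on $\P(\mcU)$, and $p_*$ sends $H,H^2,H^3,H^4$ to $1,g,\sigma_2,\sigma_3$. The classical values $g^4=108$, $g^2c=45$, $c^2=27$ yield
\begin{equation}\label{eq-numbers}
g^2\sigma_2=63,\quad g\sigma_3=18,\quad g^2\Delta=-72,\quad \sigma_2^2=45,\quad \sigma_2\Delta=-9,\quad \Delta^2=180.
\end{equation}

Let $z:=[S]-\frac d3H^2$ and $\zeta:=p_*q^*z$. We have $Hz=0$ and $z^2=\delta/3$. By the Hodge--Riemann relations $\delta\geq0$, with equality only if $z=0$, in which case $3$ divides $d$.

By Beauville--Donagi \cite{BD} (see also \cite[Chapter~6]{Huy}), the Beauville--Bogomolov form $b$ of $F$ satisfies $\alpha^4=3b(\alpha,\alpha)^2$ and $b(g,g)=6$. Moreover, $p_*q^*$ identifies the primitive cohomology of $X$ with $g^\perp$ and reverses the sign of the pairing. Consequently
\begin{equation}\label{eq-zeta}
g^3\zeta=g\zeta^3=0,\quad g^2\zeta^2=-2\delta,\quad \zeta^4=\delta^2/3,\quad c\zeta=0.
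\end{equation}
For the last equality, write $q^*z=H\zeta+\beta$ with $\beta\in H^4(F,\Q)$, and note that $0=Hq^*z=H(g\zeta+\beta)-c\zeta$.

For an integer $m$, define
\[
\mcG_m:=\mathbf{R}p_*\mathbf{L}q^*\bigl(\mcI_S(m-1)\bigr).
\]
This is a perfect complex of rank $m$ on $F$. Let $\wt\mcG_m$ be its formal twist with Chern character $\ch(\mcG_m)\exp(g/2)$.

\begin{lem}\label{lem-ch}
Put
\[
a_2:=m^2-\tfrac23d,\quad a_3:=m^3-2dm+\nu,\quad a_4:=m^4-4dm^2+4\nu m-6HK-8d-8\chi.
\]
The classes $t_i:=i!\ch_i(\wt\mcG_m)$ are
\[
t_1=\frac{a_2}2g-\zeta,\quad
t_2=\frac{a_3}3\sigma_2-\frac m{12}\Delta,\quad
t_3=\frac{a_4}4\sigma_3-\frac14t_1\Delta,\quad
t_4=-\frac{a_3}6\sigma_2\Delta+\frac{7m}{240}\Delta^2.
\]
\end{lem}

\begin{proof}
By Grothendieck--Riemann--Roch, $\ch(\mcO_S)$ is the push-forward of
\[
1-\tfrac12c_1(N)+\tfrac1{12}\bigl(2c_1(N)^2-S^2\bigr),
\]
and $2c_1(N)^2-S^2=9HK+12d+12\chi$ by \eqref{eq-S2}. Hence
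\[
\ch(\mcI_S(m))=1+mH+\frac{a_2}2H^2-z+\frac{a_3}6H^3+\frac{a_4}{24}H^4.
\]
The relative tangent class of $p$ is $\tau=2H-g$, and $\tau^2=\Delta$. The product of $\exp(-\tau/2)$ with the relative Todd class is $(\tau/2)/\sinh(\tau/2)$. Applying Grothendieck--Riemann--Roch to $p$, we get
\[
\ch(\wt\mcG_m)=\Bigl(1-\frac\Delta{24}+\frac{7\Delta^2}{5760}\Bigr)\Bigl(m+\frac{a_2}2g-\zeta+\frac{a_3}6\sigma_2+\frac{a_4}{24}\sigma_3\Bigr).\qedhere
\]
\end{proof}

The formulas for $m=2$ are shortest in the variables $k,u,v,e$ defined by
\begin{equation}\label{eq-var}
d=k+6,\quad \pi=u+k+2,\quad \chi=v+1,\quad \delta=2k^2+12-12u+6e.
\end{equation}
Adjunction and \eqref{eq-S2} then read
\begin{equation}\label{eq-K}
HK=2u+k-4,\qquad 2K^2=(k-1)(k-4)+2e-10u+12v.
\end{equation}

\begin{prop}\label{prop-chern}
The Chern classes $c_i:=c_i(\wt\mcG_2)$ satisfy
\begin{align}
gc_3&=2ke+3u(k+2)-12v,\label{eq-1}\\
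\zeta c_3&=-\delta e/3,\label{eq-2}\\
2c_4&=e(e+1)+u(u-5-k^2-4k)+8kv.\label{eq-3}
\end{align}
\end{prop}

\begin{proof}
For $m=2$ we have $t_1=-\frac k3g-\zeta$, $a:=a_3=2u-2$ and $a_4=4u+2k-8v$. From \eqref{eq-numbers} and \eqref{eq-zeta} we compute
\begin{align*}
gt_1^3&=-4k^3+2k\delta,& gt_1t_2&=-k(7a+4),& gt_3&=\tfrac92a_4-6k,\\
\zeta t_1^3&=\tfrac13\delta(2k^2-\delta),& \zeta t_1t_2&=\tfrac13\delta(2a-1),& \zeta t_3&=-\tfrac12\delta,\\
t_1^4&=\tfrac13(2k^2-\delta)^2,& t_1^2t_2&=\tfrac13\bigl(k^2(7a+4)-\delta(2a-1)\bigr),& t_2^2&=5a^2+a+5,\\
t_1t_3&=2k^2+\tfrac12(\delta-3ka_4),& t_4&=\tfrac32(a+7).
\end{align*}
Insert these values in Newton's identities
\[
6c_3=t_1^3-3t_1t_2+2t_3,\qquad 24c_4=t_1^4-6t_1^2t_2+3t_2^2+8t_1t_3-6t_4,
\]
and substitute $\delta=2k^2-6a+6e$.
\end{proof}

\subsection{Surfaces without trisecants}

Suppose that $S$ contains a line $\ell$ with $\ell^2\geq0$. If $\ell^2>0$, then two general points of $S$ are joined by a line in $S$, so $S$ is a plane. If $\ell^2=0$, then the deformations of $\ell$ are the fibres of a $\P^1$-bundle, that is, $S$ is a scroll. Only the quadric has two scroll structures.

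\begin{prop}\label{prop-vanish}
Assume that there is no trisecant and that $d\geq3$. Let $c_i:=c_i(\wt\mcG_2)$.
\begin{enumerate}
\item If $S$ is not a scroll, then $c_3=c_4=0$.
\item If $S$ is a scroll, then $gc_3=d$, $\zeta c_3=\delta/3$ and $2c_4=4\pi-4+d$.
\end{enumerate}
\end{prop}

\begin{proof}
The derived fibre of $\mcG_2$ at $\ell$ is the hypercohomology of $\mcI_S(1)\otimes^{\mathbf L}\mcO_\ell$. It vanishes in positive degrees by \eqref{eq-tri}.

Consider the local Koszul resolution of $\mcI_S$. If $\ell\not\subset S$, the derived restriction is a sheaf. If $\ell\subset S$, it has one more cohomology sheaf, namely $\det N^\vee(1)|_\ell$ in degree $-1$, and this line bundle has degree $\ell^2$. Thus the fibre of $\mcG_2$ has cohomology in negative degree exactly when $\ell$ is a ruling of a scroll $S$. In that case it is one-dimensional and sits in degree $-1$.

In case (1), it follows that $\mcG_2$ is a vector bundle of rank two, and the assertion holds.

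In case (2), let $\Gamma\subset F$ be the curve of rulings. Represent $\mcG_2$ by a map of vector bundles $\mcA\to\mcB$ in degrees $-1$ and $0$, of ranks $r$ and $r+2$. On the bundle of one-dimensional subspaces of $\mcA$, which has dimension $r+3$, let $Z$ be the zero scheme of $\mcO(-1)\to\mcB$. The fibres of $Z\to F$ are linear spaces of dimension at most zero. Hence $Z$ is a closed subscheme of $F$ with support $\Gamma$.

\begin{claim}
$Z$ is reduced.
\end{claim}
\begin{proof}
Let $f_1,f_2$ be local equations of $S$. A tangent vector to $Z$ at $\ell$ gives a first order deformation $\ell_\epsilon$ of $\ell$, together with a section of the cohomology sheaf of $\mcI_S(1)\otimes^{\mathbf L}\mcO_{\ell_\epsilon}$ in degree $-1$. Locally, this section is a function on $\ell_\epsilon$ annihilated by $f_1$ and $f_2$. Its reduction is a non-zero section of $\det N^\vee(1)|_\ell\simeq\mcO_\ell$, so the function is a unit. Therefore $f_1$ and $f_2$ vanish on $\ell_\epsilon$. The tangent space of $Z$ is thus contained in $H^0(N_{\ell/S})\simeq\C$.
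\end{proof}

Hence $Z=\Gamma$ represents $c_{r+2}(\mcB\otimes\mcO(1))$. Pushing forward this class and its product with $c_1(\mcO(1))$ gives
\[
c_3(\mcG_2)=[\Gamma],\qquad c_4(\mcG_2)=\deg\mcO(1)|_\Gamma.
\]
The line bundle $\mcO(-1)|_\Gamma$ pulls back to $\det N^\vee(1)=\mcO_S(-K-2H)$ under $S\to\Gamma$. Thus $c_4(\mcG_2)=H(K+2H)=2\pi-2+d$. For a class of rank two, the twist by $g/2$ fixes $c_3$ and replaces $c_4$ by $c_4-\frac12gc_3$. Since $g\cdot\Gamma=d$ and $\zeta\cdot\Gamma=z\cdot[S]=\delta/3$, we obtain (2).
\end{proof}

\section{Numerical classification}\label{sec-num}

\begin{prop}\label{prop-num}
If there is no trisecant, then $(d,\pi,\chi,K^2,\delta)$ is as in a row of Table~\ref{table}. In Nos.~3--5 the surface $S$ is a scroll, and in Nos.~6--18 it is not.
\end{prop}

\begin{proof}
Planes and quadrics are Nos.~1 and 2, so let $d\geq3$. We compare Propositions~\ref{prop-chern} and~\ref{prop-vanish}.

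\emph{Case 1: $S$ is a scroll.} Here $v=-\pi$ and $K^2=8-8\pi$, so \eqref{eq-K} gives $2e=6\pi-k^2-5k-8$. Equations \eqref{eq-1} and \eqref{eq-2} become
\[
(k+2)\bigl(9\pi-(k+3)^2\bigr)=0,\qquad \delta(e+1)=0.
\]
If $e=-1$, then $6\pi=(k+2)(k+3)$. The solutions are $(k,\pi)=(-3,0)$, $(-2,0)$ and $(0,1)$, which are Nos.~3--5.

If $\delta=0$, then $3$ divides $k$, so $9\pi=(k+3)^2$. Since $\delta=6\pi-k^2-3k+12$, we get $(k-9)(k+6)=0$. Thus $(k,u,v,e)=(9,5,-16,-19)$. Then \eqref{eq-3} gives $2c_4=-1395$, whereas $4\pi-4+d=75$. This is a contradiction.

\emph{Case 2: $S$ is not a scroll and $\delta>0$.} By \eqref{eq-2} and \eqref{eq-1}, we have $e=0$ and $4v=u(k+2)$. Now \eqref{eq-3} factors as
\[
u(u+k^2-5)=0.
\]

Suppose $u=0$. Then $v=0$ and $k=\pi-2\geq-2$. The Hodge index inequality $dK^2\leq(HK)^2$ reads
\[
(k+6)(k-1)(k-4)\leq2(k-4)^2,\quad\text{that is,}\quad (k-4)(k+1)(k+2)\leq0.
\]
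Hence $-2\leq k\leq4$, and these are Nos.~12--18.

Suppose $u=5-k^2$. Then $\delta=14k^2-48>0$ and $\pi=7+k-k^2\geq0$, so $k\in\{-2,2,3\}$. The first two values are Nos.~10 and 11. For $k=3$ we get $\pi=1$ and $\chi=-4$. This is impossible, because $\chi\geq1-h^1(\mcO_S)\geq1-\pi$.

\emph{Case 3: $S$ is not a scroll and $\delta=0$.} Write $k=3j$ with an integer $j\geq-1$. By \eqref{eq-var} and \eqref{eq-1},
\[
e=2u-3j^2-2,\qquad 12v=6je+3u(3j+2).
\]
Then \eqref{eq-3} becomes $\varphi(u)=0$, where
\[
\varphi(t):=5t^2+(21j^2-11)t-27j^4-15j^2+2.
\]
For $j=-1,0,1$, the root $u=2$ gives Nos.~6--8. The other root is $1/5$ for $j=0$ and $-4$ for $j=\pm1$. The latter gives $\pi<0$ if $j=-1$, and $v=-23/2$ if $j=1$.

Let $j\geq2$. The roots of $\varphi$ have opposite signs, and their sum is less than $-3j-2$. As $\pi=u+3j+2\geq0$, the number $u$ is the positive root. For $j=2$ it equals $5$, which gives No.~9. For $j\geq3$ we have
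\[
\varphi(j^2+1)=-(j^2-1)(j^2-4)<0,\qquad \varphi(2j^2)=35j^4-37j^2+2>0,
\]
so $j^2+1<u<2j^2$. By \eqref{eq-K}, we have $2(HK)^2-2dK^2=\Phi(u)$, where
\[
\Phi(t):=2(2t+3j-4)^2-9j(j+2)(7t-6j^2+j-9).
\]
This function is convex, and
\[
\Phi(j^2+1)=-(j+2)^2(j+1)(j-2)<0,\qquad \Phi(2j^2)<32j^2(j+1)^2-63j^3(j+2)<0.
\]
Hence $\Phi(u)<0$, contrary to the Hodge index theorem.
\end{proof}

The last column of Table~\ref{table} is computed from \eqref{eq-A}.

\section{Geometry of the centres}\label{sec-geom}

We begin with the exception in Theorem~\ref{main}.

\begin{lem}\label{lem-Enriques}
If $S$ is an Enriques surface of degree $10$ contained in a quadric, then $Y$ is not Fano.
\end{lem}

\begin{proof}
The class $A-H=2H-E$ is effective and non-zero, while $A^4=A^3H=21$ by \eqref{eq-A}.
\end{proof}

\begin{prop}\label{prop-geom}
Assume that there is no trisecant and that $S$ is not as in Lemma~\ref{lem-Enriques}. Then $S$ is linearly normal and is as described in Table~\ref{table}. Moreover, $\mcI_S(2)$ is globally generated or $\mcJ_S$ is $3$-regular. In particular, $Y$ is Fano.
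\end{prop}

The proof occupies the rest of this section. By Proposition~\ref{prop-num}, the invariants of $S$ are those of a row of the table. A smooth surface in $\P^4$ satisfies the double point formula $d^2-10d-5HK-2K^2+12\chi=0$. Among the rows with $d\geq5$, this holds only for No.~7, so in the others $S$ spans $\P^5$.

Let $C\subset X_H$ be general hyperplane sections of $S\subset X$. The Picard groups of $X$ and $X_H$ are generated by $H$. Hence, if $S$ spans $\P^5$, then every quadric section of $X$ through $S$ is integral, and so is every quadric section of $X_H$ through $C$. Recall also that $\mcJ_S$ is $3$-regular if and only if
\[
H^1(\mcJ_S(2))=H^1(\mcO_S(1))=H^2(\mcO_S)=0.
\]

\subsection{Surfaces of degree at most four and the elliptic scroll}

The smooth surfaces with $d\leq4$ and $\pi\leq1$ are classically known. They are those named in Nos.~1--4, 6, 10 and 12, and the projected Veronese surface in $\P^4$. A cubic surface is the intersection of $X$ with its linear span. The other named surfaces are cut out by quadrics in $\P^5$.

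The projected Veronese surface is $3$-regular, so Lemma~\ref{lem-ample} would make $Y$ Fano. But then $H-E=A-2H$ is effective, while $A^3(A-2H)=102-2\cdot51=0$. Hence this surface does not occur.

In No.~5, we have $S=\P(\mcV)$ for a bundle $\mcV$ of rank two and degree $6$ on an elliptic curve. Every quotient line bundle of $\mcV$ is very ample, hence of degree at least $3$. Thus $\mcV$ is semistable, $h^0(\mcV)=6$ and $h^1(\mcV)=0$. For a semistable bundle whose slope exceeds twice the genus, the map $H^0(\mcV)^{\otimes2}\to H^0(\mcV^{\otimes2})$ is surjective \cite{But}. Therefore $\mcJ_S$ is $3$-regular.

\subsection{Surfaces with $\chi\geq2$}

We show that $\mcI_S(2)$ is globally generated in these four cases. For the facts on extremal and canonical curves, see \cite[Chapter~III]{ACGH}.

\emph{No.~7.} By Castelnuovo's bound, $C$ spans a $\P^3$. It is a canonical curve of genus $4$, so $S$ is the intersection of a quadric and a cubic in a hyperplane. The section of $X$ by this hyperplane is irreducible, so it can be taken as the cubic.

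\emph{No.~8.} The curve $C\subset\P^4$ attains Castelnuovo's bound. Hence it is ACM, and its general hyperplane section $Z\subset\P^3$ lies on a twisted cubic $R$. The three quadrics through $R$ lift to a basis $Q_1,Q_2,Q_3$ of $H^0(\mcJ_S(2))$. Their zero locus has a component which is a non-degenerate threefold of degree three, and $X$ cannot contain it. So the equation $f$ of $X$ does not vanish on $R$.

By degree, $Z=R\cap\{f=0\}$. It follows that $Q_1,Q_2,Q_3,f$ generate the ideal of $S$. The two linear syzygies of $R$ lift as well, so the $Q_i$ may be taken to be the minors of a $2\times3$ matrix of linear forms.

\emph{No.~9.} Equality holds in the Hodge index theorem, so $K\equiv H$. By Kodaira vanishing, $h^0(\mcO_S(2))=19$, and $S$ lies on two independent quadrics. They cut out a surface of degree $12$ in $X$, which must be $S$.

\emph{No.~11.} Here $K\equiv0$ and $\chi=2$, so $S$ is a K3 surface and $C$ is a canonical curve of genus $5$. Suppose that $C$ is trigonal. Then it lies on a smooth cubic scroll $T$, with class $3H$ minus a ruling. Either $T\subset X$, or $X\cap T$ is the union of $C$ and a ruling. In both cases $X$ contains a ruling, which is a trisecant. Hence $C$ is not trigonal, and both $C$ and $S$ are complete intersections of three quadrics.

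\subsection{The surfaces of Nos.~13--18}

In No.~18 we have $K\equiv0$ and $\chi=1$, so $S$ is an Enriques surface. It lies on no quadric by assumption, and $h^0(\mcO_S(2))=21$. Hence $H^1(\mcJ_S(2))=0$, and $\mcJ_S$ is $3$-regular.

In Nos.~13--17 we have $-1\leq k\leq3$ and $HK<0$. Thus $h^2(\mcO_S)=h^1(\mcO_S)=0$. Moreover,
\[
h^0(K+H)=\pi=k+2,\qquad (K+H)^2=k(k+1)/2.
\]
We use the adjunction theorem of Sommese--Van de Ven \cite{SV}. It states that $|K+H|$ is base point free unless the surface is a plane, a scroll or a Veronese surface. It also states that, if moreover $(K+H)^2>0$, then the associated morphism has smooth image and is the contraction of the $(-1)$-lines. The latter has four exceptions, with $(d,K^2)=(7,1),(8,2),(9,1),(9,0)$, and none of these occurs here. We obtain the following descriptions.
\begin{itemize}
\item If $k=-1$, then $H=-K$.
\item If $k=0$, then $|K+H|$ is a pencil of conics.
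\item If $k=1$, then $|K+H|$ contracts nine lines and maps $S$ onto $\P^2$.
\item If $k=2$, then $|K+H|$ contracts four lines and maps $S$ onto a cubic surface.
\item If $k=3$, then the image is a smooth sextic in $\P^4$ of sectional genus $3$. This is a Bordiga surface, defined by the maximal minors of a $3\times4$ matrix of linear forms \cite{Oko}. Its canonical class has square $-1$, so nothing is contracted.
\end{itemize}

Since $d=\pi+4>2\pi-2$, the curve $C\subset\P^4$ is non-special and linearly normal. Hence $H^1(\mcO_S(1))=H^1(\mcJ_S(1))=0$, and $H^1(\mcJ_S(2))$ injects into $H^1(\mcI_{C/\P^4}(2))$. The following claim therefore shows that $\mcJ_S$ is $3$-regular.

\begin{claim}
$H^1(\mcI_{C/\P^4}(2))=0$.
\end{claim}

\begin{proof}
If $d\leq7$, then $d\geq2\pi+1$, and Castelnuovo's theorem applies.

Let $d=8$. The adjoint morphism is birational on $C$, so $C$ is a non-hyperelliptic curve of genus $4$. A very ample line bundle of degree at least $2\pi+1-\operatorname{Cliff}(C)=8$ is normally generated \cite[Theorem~1]{GL}.

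Let $d=9$, so that $h^0(\mcO_C(2))=14$. If the claim fails, then two quadrics through $C$ cut out a curve $Z=C\cup C'$ of degree $12$ in $X_H$, with $\omega_Z=\mcO_Z(2)$. The residual curve $C'$ is Cohen--Macaulay of degree $3$. The linkage sequence
\[
0\to\omega_{C'}(-2)\to\mcO_Z\to\mcO_C\to0
\]
gives $\chi(\mcO_{C'})=2$.

Suppose that the support of $C'$ has a component of degree at least two. Then $C'$ is reduced, and hence disconnected. One of its connected components is a line $\ell$, and $\ell\cap C$ has length $\deg\omega_Z|_\ell+2=4$. This is a trisecant, a contradiction.

Thus $C'$ is supported on lines. On $\Bl_CX_H$, the strict transforms of the two quadric sections have class $2H-E$. They intersect in an effective $1$-cycle consisting of fibres over $C$ and strict transforms of these lines. Its degree with respect to $A$ is
\[
(2H-E)^2(3H-E)=36-7d+\nu=-1.
\]
The fibres have degree $1$, so one of the lines is a trisecant. This is again a contradiction.
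\end{proof}

Together with Lemma~\ref{lem-ample}, this proves Proposition~\ref{prop-geom}.\qed

\section{Existence}\label{sec-exist}

Let $S\subset\P^5$ be a smooth surface with $\mcJ_S(3)$ globally generated. Then a general cubic through $S$ is smooth. Outside $S$ this is Bertini's theorem. Along $S$ it holds because a general section of the globally generated rank three bundle $N^\vee_{S/\P^5}(3)$ has no zero.

\subsection{Two surfaces on the Pl\"ucker quadric}\label{subsec-Plucker}

Let $Q\subset\P^5$ be the Grassmannian of lines in $\P^3$, and $\mcQ$ its universal quotient bundle of rank two. Let $S$ be the degeneracy locus of a general map $\mcO_Q^{\oplus5}\to\mcQ^{\oplus3}$. This is a classical congruence of lines; cf.\ \cite{AS}. It is a smooth surface of degree $c_2(\mcQ^{\oplus3})H^2=9$, with resolution
\begin{equation}\label{eq-res}
0\to\mcO_Q^{\oplus5}\to\mcQ^{\oplus3}\to\mcI_{S/Q}(3)\to0.
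\end{equation}
The bundle $\mcQ$ has no intermediate cohomology, and $H^0(\mcQ(-1))=0$. Hence $S$ is connected and $Q$ is the only quadric containing it. The resolution also shows that $\mcJ_S(3)$ is globally generated.

\begin{prop}\label{prop-17}
Let $X$ be a general cubic through this surface $S$, and let $D\subset Y$ be the strict transform of $X\cap Q$. Then $D\sim2H-E$, and $D$ is a $\P^1$-bundle over $\P^2$ whose fibres have $A$-degree one. The fourfold $Y$ is Fano and belongs to No.~17.
\end{prop}

\begin{proof}
The variety $\P(\mcQ^{\oplus3})$ parametrizes pairs $(U,[M])$, where $U\subset\C^4$ is a two-dimensional subspace and $M\colon\C^3\to U$ is non-zero. Its tautological system maps it to the space $\P^{11}$ of $4\times3$ matrices. This map is an isomorphism over the matrices of rank two.

By \eqref{eq-res}, $\Bl_SQ$ is the preimage of five general hyperplanes, and the tautological class restricts to $3H-E$. The cubic $X$ gives a sixth general hyperplane. The resulting linear space $\Lambda\simeq\P^5$ misses the five-dimensional locus of matrices of rank one. Its preimage $D'\subset\Bl_SQ$ is therefore isomorphic to
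\[
\Sigma:=\{[M]\in\Lambda\mid\operatorname{rank}M=2\}.
\]
This is the Bordiga scroll: the map $[M]\mapsto\ker M$ makes $\Sigma$ a $\P^1$-bundle over $\P^2$ with lines as fibres, because a general map $\mcO_{\P^2}^{\oplus6}\to\mcO_{\P^2}(1)^{\oplus4}$ is surjective.

Since $D'$ is integral of class $3H-E$, it is the strict transform of $X\cap Q$, and $X\cap Q$ is smooth at the generic point of $S$. Hence $D\sim2H-E$ and $D\simeq\Bl_S(X\cap Q)\simeq\Sigma$, with $A|_D=\mcO_\Sigma(1)$.

The divisor $A$ is base point free. A curve of $A$-degree zero has positive $H$-degree, so it has negative intersection with $D\sim A-H$ and lies in $D$. As $A|_D$ is ample, there is no such curve. Thus $Y$ is Fano. Since $S$ has degree $9$ and lies on only one quadric, Proposition~\ref{prop-geom} shows that it belongs to No.~17.
\end{proof}

The same construction shows that the exception in Theorem~\ref{main} occurs. A general web of quadrics in $\P^3$ gives an exact sequence
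\[
0\to\Sym^2\mcQ^\vee\to\mcO_Q^{\oplus4}\to\mcI_{S/Q}(3)\to0.
\]
Here $S$ is the Reye congruence of the web, a smooth Enriques surface of degree $10$ \cite{Cos}.

\begin{prop}\label{prop-Reye}
A general cubic $X$ through this Reye congruence is smooth and contains no trisecant, although $Y$ is not Fano.
\end{prop}

\begin{proof}
Again $\mcJ_S(3)$ is globally generated. The blow-up $\Bl_SQ\subset Q\times\P^3$ parametrizes the pairs of a line and a quadric of the web containing it, and $3H-E$ is the hyperplane class of the second factor. As above, the strict transform $D\sim2H-E$ of $X\cap Q$ is the preimage of a general plane in $\P^3$. This plane avoids the finitely many quadrics of rank at most two. So every fibre of $D\to\P^2$ is supported on one or two smooth conics in $Q$.

As $A$ is nef, a trisecant would give a curve with $H$-degree one and $A$-degree zero. It would lie in $D$, and then in a fibre, which is impossible. The last assertion is Lemma~\ref{lem-Enriques}.
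\end{proof}

\subsection{The remaining rows}

\begin{prop}\label{prop-exist}
Every row of Table~\ref{table} is realized by a pair $(X,S)$ with $Y$ Fano. Nos.~6--9 are realized on every $X$.
\end{prop}

\begin{proof}
For Nos.~1--4 and 10--14, choose $S$ cut out by quadrics in $\P^5$, take a general cubic through it, and apply Lemma~\ref{lem-ample}~(2). In No.~14, a general quadric section of the Segre threefold $\P^1\times\P^2\subset\P^5$ will do. For Nos.~6--9 on a given $X$, take general complete intersections, and the intersection of $X$ with a general translate of the Segre threefold.

For No.~5, a general $X\in\mcC_{18}$ contains a sextic elliptic scroll whose quadrics define a morphism $Y\to\P^2$ \cite{AHTV}. So Lemma~\ref{lem-ample}~(2) applies again. No.~17 is Proposition~\ref{prop-17}.

For Nos.~15 and 16, let $R\subset X$ be a quintic del Pezzo surface or a Veronese surface. On $\Bl_RX$ the class $2H-E$ is base point free, and its fourth power is $1$ or $3$ by \eqref{eq-blowup}. Two general members therefore meet in a smooth connected surface. This surface embeds in $X$, because two general sections of $N_{R/X}^\vee(2)$ have no common zero. Its image $S$ is linked to $R$ by two quadrics, so $(d,\pi)=(7,3)$ or $(8,4)$ respectively. We have an exact sequence
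\[
0\to\mcI_{R\cup S}(2)\to\mcI_S(2)\to\omega_R(1)\to0,
\]
whose first term is globally generated and has no $H^1$.

If $R$ is a del Pezzo surface, then $\omega_R(1)=\mcO_R$, so $\mcI_S(2)$ is globally generated. If $R$ is a Veronese surface, then $\mcI_S(2)$ is globally generated outside $R$, and $R$ contains no line. Thus $\mcI_S(2)\otimes\mcO_\ell$ is generically generated by sections for every line $\ell$, and there is no trisecant by \eqref{eq-tri}. Now Proposition~\ref{prop-geom} applies.

For No.~18, existence is due to Brooke--Marquand \cite{BM}. It also follows from our criterion. Let $S\subset\P^5$ be an Enriques surface of degree $10$ without smooth rational curves. It lies on no quadric, and every line meeting it in length at least three lies in the plane of one of its twenty plane cubics \cite{Cos,CV}; see also \cite[Section~2]{BM}. As in Section~\ref{sec-geom}, $\mcJ_S$ is $3$-regular. So a general cubic through $S$ is smooth and meets each of these planes only in an irreducible cubic curve. Hence there is no trisecant.
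\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The criterion and the list follow from Lemmas~\ref{lem-ample} and~\ref{lem-Enriques} and Propositions~\ref{prop-num} and~\ref{prop-geom}. Existence is Proposition~\ref{prop-exist}.

In each row the surfaces $S$ are linearly normal, and the polarized surfaces $(S,H)$ belong to an irreducible family. This is immediate from the descriptions in Section~\ref{sec-geom}, with the following additions.
\begin{itemize}
\item In No.~5, the semistable bundles of rank two and degree $6$ on elliptic curves form an irreducible family.
\item In No.~14, the direct image $\mcV$ of $\mcO_S(1)$ on $\P^1$ has rank three, with $h^0(\mcV)=6$ and $h^1(\mcV)=0$. It is globally generated, since the span of each conic is a plane in $\P^5$. Such bundles form an irreducible family. The surface $S$ is a member of $|\mcO_{\P(\mcV)}(2)|$, whose dimension is independent of $\mcV$.
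\item In No.~18, very ampleness forces $H$ to be a Fano polarization, that is, of genus $6$ and $\phi$-invariant $3$. The moduli space of these polarized Enriques surfaces is irreducible; see \cite{CDGK}.
\end{itemize}
If $Y$ is Fano, then $H^i(\mcJ_S(3))\simeq H^i(Y,A)=0$ for $i>0$. Hence the pairs $(X,S)$ in a given row are parametrized by an open subset of a projective bundle over an irreducible base. Finally, the eighteen values of $(-K_Y)^4$ are distinct.\qed

\subsection{Proofs of Corollaries~\ref{cor-Hassett} and~\ref{cor-disconnected}}

The discriminant of a saturated rank two lattice of Hodge classes on $X$ containing $H^2$ is greater than $6$ and congruent to $0$ or $2$ modulo $6$ \cite{Has}. No non-zero $\delta$ in the table is such a number times a square greater than one. So $\langle H^2,[S]\rangle$ is saturated and $X\in\mcC_\delta$. With Proposition~\ref{prop-exist}, this proves Corollary~\ref{cor-Hassett}.

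Two disjoint planes are cut out by quadrics, so the blow-up along them is Fano. Conversely, consider a disconnected centre with Fano blow-up. It has no trisecant, so neither do its components, and their invariants appear in the table. Let $S$ and $S'$ be two components, and mark the invariants of $S'$ with a prime.

A line meeting $S'$ is not contained in $S$, and it meets $S$ in length at most one. Hence $\mcG_1$ restricts to a line bundle on $p(q^{-1}(S'))$. The class $\theta':=p_*q^*[S']=\frac{d'}3g+\zeta'$ is supported there, so $c_2(\wt\mcG_1)g\theta'=0$. From $S\cap S'=\emptyset$ we get $zz'=-dd'/3$, and so $g^2\zeta\zeta'=2dd'$. Lemma~\ref{lem-ch} with $m=1$ now gives
\[
t_1^2g\theta'=d'\bigl(\tfrac{16}3d^2-14d+9-\tfrac23\delta\bigr),\qquad t_2g\theta'=d'(14\pi-5).
\]
Since $2c_2=t_1^2-t_2$, we obtain
\[
\delta=8d^2-21d+21-21\pi.
\]
In Table~\ref{table}, only the plane satisfies this equation. So every component is a plane. For three disjoint planes with classes $\theta_1,\theta_2,\theta_3$ on $F$, the same relations give $g\theta_1\theta_2\theta_3=6$. Some line would then meet all three planes, and it would be a trisecant.\qed

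\section{A Fano fourfold of degree $43$}\label{sec-43}

\subsection{The second contraction}

Let $(X,S)$ be general in No.~17. Since $\mcJ_S$ is $3$-regular and $h^0(\mcO_S(2))=20$, every member of this family carries a unique divisor $D\in|2H-E|$. Being a $\P^1$-bundle over $\P^2$ with fibres of $A$-degree one is an open condition on $D$. By Proposition~\ref{prop-17} and the irreducibility of the family, it holds for our pair. By \eqref{eq-blowup},
\begin{equation}\label{eq-17}
(H^4,\ AH^3,\ A^2H^2,\ A^3H,\ A^4)=(3,\ 9,\ 18,\ 26,\ 32).
\end{equation}
Put $L:=A+D=2A-H$.

\begin{lem}\label{lem-L}
The restriction $L|_D$ is the pull-back of $\mcO_{\P^2}(1)$. The divisor $L$ is nef, and the curves of $L$-degree zero are the fibres of $D\to\P^2$.
\end{lem}

\begin{proof}
By adjunction, $-K_D=H|_D$. So a fibre has $H$-degree two and $L$-degree zero, and $L|_D$ is the pull-back of $\mcO_{\P^2}(n)$ for some $n$. From \eqref{eq-17} we obtain $2n^2=L^2HD=2$ and $A^2LD=4>0$. Hence $n=1$. A curve not contained in $D$ has $L$-degree at least its $A$-degree, which is positive.
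\end{proof}

\subsection{Proof of Theorem~\ref{main-43}}

By Lemma~\ref{lem-L}, $L$ defines a birational extremal contraction $\psi\colon Y\to W$ whose fibres have dimension at most one. By Ando's theorem \cite[Theorem~2.3]{And}, $W$ is smooth and $\psi$ is the blow-up along the smooth surface $\Pi:=\psi(D)\simeq\P^2$.

We have $\psi^*(-K_W)=A+D=L$, so $W$ is Fano of Picard rank one. Its index is one, because $-K_W|_\Pi=\mcO_{\P^2}(1)$. By \eqref{eq-17},
\[
(-K_W)^4=(2A-H)^4=16\cdot32-32\cdot26+24\cdot18-8\cdot9+3=43.
\]
Next, $h^0(A)=55-\chi(\mcO_S(3))=12$ and $H^1(A)=0$. Hence
\[
h^0(-K_W)=h^0(A)+h^0(L|_D)=15.
\]
The surface $S$ is rational with $h^{1,1}(S)=11$. Comparing the two blow-up structures of $Y$, we find $h^{2,1}(W)=0$, $h^{3,1}(W)=h^{3,1}(X)=1$ and $h^{2,2}(W)=21+11-1=31$.

Finally, a general Bordiga surface is the blow-up of $\P^2$ at ten general points, embedded by the quartics through them. Thus $S$ is embedded by the septics which are double at these points. By Nuer \cite[Theorem~1.1 and Table~1]{Nue}, the cubics through such surfaces dominate $\mcC_{30}$. This proves the last assertion.\qed

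\end{document}
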